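# Strong laws for interacting urns on arbitrary countable networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bandyopadhyay and Das proved that interacting urns on a locally finite directed graph converge almost surely when the reinforcement matrix is balanced, irreducible and aperiodic and the initial masses are bounded. We remove balance, bounded masses and local finiteness, and we replace aperiodicity by a necessary and sufficient condition. For balanced reinforcement we also prove convergence rates, and a strong law for positive Harris recurrent kernels on general colour spaces with no assumption on their mixing rate.

## 1. Introduction

### The model

Let $V$ be a countable set and $P$ a stochastic matrix on $V$. The colours form a standard Borel space $E$. The reinforcement rule is a nonnegative kernel $R$ with $0<r_-\le R(x,E)\le r_+<\infty$.

Urn $v$ starts from a deterministic measure $U_0^v=c_v\mu_v$, where $c_v\in(0,\infty)$ and $\mu_v$ is a probability measure. Write $X_n^v=U_n^v/U_n^v(E)$. Given the past $\mathcal F_{n-1}$, the colours $Z_n^v\sim X_{n-1}^v$, $v\in V$, are drawn independently, and
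$$U_n^v=U_{n-1}^v+\sum_uP(v,u)R(Z_n^u,\cdot).$$
Let $N_n^v=n^{-1}\sum_{j=1}^n\delta_{Z_j^v}$. We call $R$ *balanced* if $R(x,E)$ is constant, and then we normalise it to be a Markov kernel.

Taking $P(v,\cdot)$ uniform on the in-neighbours of $v$ in a directed graph gives the average-reinforcement scheme of [BD]. Their sum-reinforcement scheme takes the same form after dividing $U_n^v$ by the in-degree of $v$, which does not change $X_n^v$.

### Previous results

For infinite networks, the best result I know of is [BD, Theorem 3.10]. It gives $X_n^v\to\pi$ and $N_n^v\to\pi$ almost surely, where $\pi$ is the normalised left Perron vector of $R$. It assumes that:

- $E$ is finite and $R$ is balanced, irreducible and aperiodic;
- the graph is locally finite with positive in-degrees;
- the initial masses are bounded.

The authors state their belief that aperiodicity is unnecessary. Finite networks were treated earlier in [AG, KS]. For two colours, [KS] already observes that the limit need not be deterministic in the periodic case. The single urn with finitely many colours is classical [AK].

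For a single urn with infinitely many colours, ergodicity of $R$ gives convergence in probability [BT, MM]. Almost sure convergence was proved under uniform ergodicity in [BJT]. It was proved in [MV, JMV] under a geometric Lyapunov condition and further hypotheses. Those two papers allow random replacements, and [MV] allows unbalanced kernels.

### New results

For $d\ge1$ consider the following property of the network.

> **(L$_d$)** If $\omega^d=1$ and $\omega\neq1$, then the only bounded $h:V\to\mathbb C$ with $Ph=\omega h$ is $h=0$.

Every network satisfies (L$_1$).

**Theorem A.** *Let $E=\{1,\dots,q\}$. Let $R$ be any irreducible nonnegative matrix, not necessarily balanced, with period $d$, Perron eigenvalue $\lambda$ and normalised left Perron vector $\pi$.*

*(a) If (L$_d$) holds, then for every initial configuration and every $v$, almost surely,*
$$X_n^v\to\pi,\qquad N_n^v\to\pi,\qquad U_n^v/n\to\lambda\pi .$$

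*(b) If (L$_d$) fails, then for any bounded masses $(c_v)$ there are initial compositions $(\mu_v)$ and a vertex $v$ such that $X_n^v$ does not converge to $\pi$ in probability.*

Thus for aperiodic irreducible $R$ no other hypothesis is needed. For periodic $R$, the theorem identifies exactly the networks on which the belief of [BD] is correct.

To illustrate the condition, let $(L_k)$ be the Markov chain with matrix $P$. If $Ph=\omega h$ with $h$ bounded and $|\omega|=1$, the martingale $\omega^{-k}h(L_k)$ converges.

- Suppose $P$ is irreducible and recurrent, with period $d_P$. If $h\ne0$, convergence along return times forces $\omega^{d_P}=1$. Conversely, the cyclic classes give an eigenfunction for each such $\omega$. So (L$_d$) holds if and only if $\gcd(d,d_P)=1$.
- On $\mathbb Z^2$ with the diagonal of one unit square added, (L$_2$) therefore holds.
- On $\mathbb Z^3$ with the same edge added, (L$_2$) fails, although the graph is not bipartite. Indeed, by transience, $h(v)=\mathbf E_v\lim_k(-1)^{k+|L_k|_1}$ is a nonzero solution of $Ph=-h$.

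Now let $R$ be a *positive Harris recurrent* Markov kernel. This means that it has an invariant probability $\pi$, and that its chain $(\Xi_k)$ hits every set of positive $\pi$-measure almost surely from every starting point. Put $\tau_B=\min\{k\ge1:\Xi_k\in B\}$.

Fix a *regular* set $A$ with $\pi(A)>0$, that is, one with $\sup_{x\in A}\mathrm E_x\tau_B<\infty$ whenever $\pi(B)>0$. Such sets exist [MT, Theorem 11.1.4]. For an irreducible chain on a countable space, any singleton will do. Define
$$g_T(x)=\mathrm P_x(\tau_A>T),\qquad \alpha(T)=\sup_v\mu_vg_T .$$

**Theorem B.** *Let $R$ be positive Harris recurrent with period $d$, and let the masses $c_v$ be arbitrary. Assume (L$_d$) and one of the following:*

1. *$V$ is finite;*
2. *$\alpha(T)\to0$, and $\sup_uP^k(v,u)=o(1/\log k)$ for each $v$;*
3. *$\alpha(T)=O(T^{-1/2-\varepsilon})$ for some $\varepsilon>0$.*

*Then $X_n^vf\to\pi f$ and $N_n^vf\to\pi f$ almost surely, for every $v$ and every bounded measurable $f$. If (L$_d$) fails, this conclusion fails for some initial compositions satisfying condition 3.*

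Condition 1 allows arbitrary initial compositions. The bound on $P^k$ in condition 2 holds on every infinite connected undirected graph of bounded degree, where $P^k(v,u)=O(k^{-1/2})$ [W, §14]. Condition 3 does not involve the network. For an irreducible chain on a countable space, it holds whenever the initial colours all lie in one finite set.

If $E$ is countable, Scheffé's lemma gives convergence in $\ell^1$. The case $|V|=1$ then proves Conjecture 1.3 of [BJT] (arXiv numbering), without its aperiodicity assumption. That special case is close to the limit theory of branching processes with countably many types [Mo, AD], which may provide another route to it. Theorem B also covers interacting urns and uncountable colour spaces.

**Theorem C.** *Let $R$ be a Markov kernel and suppose $\sup_vc_v\le c$. Let $f$ be real with $\|R^kf\|_\infty\le\rho^k$ for all $k\ge0$, where $0<\rho<1$. Let $s_n$ be $n^{-1/2}$, $(n^{-1}\log n)^{1/2}$ or $n^{\rho-1}$, according as $\rho<\frac12$, $\rho=\frac12$ or $\rho>\frac12$. There is $C=C(c,\rho)$ such that, on every network,*
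$$\mathbb P\big(|X_n^vf|>Cts_n\big)\le2e^{-t^2}\qquad(v\in V,\ n\ge2,\ t\ge1).$$

Under the hypotheses of [BD, Theorem 3.10], this applies to a multiple of $f-\pi f$, for any $\rho<1$ exceeding the moduli of the non-Perron eigenvalues of the normalised matrix. The three orders are attained by a single Friedman urn [F].

Section 6 shows that on general networks some tail condition on the initial colours is needed in Theorem B. I do not claim that the exponent $1/2$ in condition 3 is optimal. Section 6 also shows that Harris recurrence cannot be replaced by weak convergence of $R^k(x,\cdot)$.

**Sources of the methods.** Passing to limit trajectories is standard in stochastic approximation [Be], and was used for a different urn model on countable networks in [Q]. The killed chain of Section 4 is an ancestral line of the forest of [BD], which builds on [BT, MM]. Nested cones and convexification by an exponential are classical devices.

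## 2. Preliminaries

The letter $C$ denotes constants that may change from line to line. For bounded $f$ put $\xi_j^u(f)=f(Z_{j+1}^u)-X_j^uf$. These are bounded martingale differences in $j$. Hence
$$N_n^uf-\frac1n\sum_{j=0}^{n-1}X_j^uf=\frac1n\sum_{j=0}^{n-1}\xi_j^u(f)\to0\quad\text{a.s.},\tag{1}$$
and the $L^2$ norm of this quantity is at most $\|f\|_\infty n^{-1/2}$. In particular, the statements about $N_n^v$ follow from those about $X_n^v$. Also, $X_{n+1}^v-X_n^v$ has total variation norm at most $C/(n+1)$.

### The time chain

Let $J_0=n$. Given $J_k>0$, let $J_{k+1}$ be uniform on $\{0,\dots,J_k-1\}$, and stop on reaching $0$. Take $(L_k)$ independent of $(J_k)$, with $L_0=v$. We write $\mathbf P,\mathbf E$ for auxiliary chains, which are independent of the urns.

The chain $J$ can be generated by scanning $j=n-1,n-2,\dots,0$ and retaining $j$ with probability $1/(j+1)$. So the indicators $I_j$ that it visits $j<n$ are independent, with means $1/(j+1)$. For $1\le m\le n$ put
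$$K=K_{n,m}=\min\{k:J_k<m\}=1+\sum_{j=m}^{n-1}I_j .$$
Then $J_K$ is uniform on $\{0,\dots,m-1\}$ and independent of $(J_0,\dots,J_{K-1})$. Moreover,
$$\mathbf EK=\log\frac nm+O(1),\quad \operatorname{Var}K=\log\frac nm+O(1),\quad \max_k\mathbf P(K=k)\le \frac C{\sqrt{\operatorname{Var}K}}.\tag{2}$$
The last bound follows by Fourier inversion from $|\mathbf Ee^{i\theta K}|\le e^{-(1-\cos\theta)\operatorname{Var}K}$.

### Limit trajectories

Define
$$(\mathcal Ay)_n(v)=\sum_uP(v,u)\frac1n\sum_{j=0}^{n-1}y_j(u),\qquad QH(v,t)=\sum_uP(v,u)\int_0^\infty e^{-s}H(u,t-s)\,ds .$$

**Lemma 1.** *Let $y_n(v)$ be a bounded family in a finite-dimensional space, with $|y_{n+1}(v)-y_n(v)|\le C/(n+1)$. Every sequence $n_i\to\infty$ has a subsequence along which, for all $(v,t)\in V\times\mathbb R$,*
$$y_{\lfloor n_ie^t\rfloor}(v)\to y(v,t),\qquad(\mathcal Ay)_{\lfloor n_ie^t\rfloor}(v)\to Qy(v,t),$$
*where $y(v,t)$ is bounded and continuous in $t$.*

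*Proof.* The values of $y_{\lfloor n_ie^t\rfloor}(v)$ at $t$ and $t'$ differ by at most $C|t-t'|+o(1)$. A diagonal argument gives the first limit. Next,
$$(\mathcal Ay)_n(v)=\sum_uP(v,u)\int_0^\infty e^{-s}y_{\lfloor ne^{-s}\rfloor}(u)\,ds .$$
For $n=\lfloor n_ie^t\rfloor$, the index $\lfloor ne^{-s}\rfloor$ is within $1$ of $\lfloor n_ie^{t-s}\rfloor$. Dominated convergence gives the second limit. ∎

**Lemma 2.** *Assume (L$_d$), and let $\omega^d=1$, $\omega\ne1$. If $H:V\times\mathbb R\to\mathbb C$ is bounded and measurable and $H=\omega QH$, then $H=0$.*

*Proof.* We have $H=\omega^kQ^kH$. In the time variable, $Q^k$ is convolution with the Gamma$(k,1)$ density $\gamma_k$. Since $\gamma_k$ is unimodal,
$$|H(v,t)-H(v,t')|\le2\|H\|_\infty|t-t'|\max\gamma_k\longrightarrow0\qquad(k\to\infty).$$
So $H$ does not depend on $t$, and $PH=\bar\omega H$. Now apply (L$_d$). ∎

## 3. Proof of Theorem A

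Write $|\cdot|$ for the $\ell^1$ norm, $\operatorname{dist}$ for the $\ell^1$ distance and $\|\cdot\|$ for the Euclidean norm. Let $\Delta$ be the simplex of probability row vectors. The map $\Phi(x)=xR/|xR|$ is Lipschitz on $\Delta$.

Let $E_l$, $l\in\mathbb Z_d$, be the cyclic classes, so that $R$ leads from $E_l$ to $E_{l+1}$. Put
$$\pi_l=\pi(\cdot\mid E_l),\qquad\Sigma=\operatorname{conv}\{\pi_0,\dots,\pi_{d-1}\},\qquad\Delta_m=\Phi^m(\Delta).$$
We use three consequences of the Perron–Frobenius theorem.

- The vector $\pi_lR$ is a positive multiple of $\pi_{l+1}$, and $\pi_lR^d=\lambda^d\pi_l$. Hence $R$ is invertible on the span of $\Sigma$, $\Phi(\Sigma)=\Sigma$, and $\Phi^d$ is the identity on $\Sigma$.
- The only fixed point of $\Phi$ is $\pi$.
- The set $\Delta_m$ is the convex hull of the normalised rows of $R^m$. Since $R^d$ is primitive on each class, $\Delta_m$ lies within distance $C\rho_0^m$ of $\Sigma$, for some $\rho_0<1$.

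### 3.1 Attraction to $\Sigma$

Put $Y_n^v=(\mathcal AX)_n(v)$ and $\varepsilon_n^v=|X_n^v-\Phi(Y_n^v)|$.

**Lemma 3.** *Almost surely, $\varepsilon_n^v\to0$ and $\operatorname{dist}(X_n^v,\Sigma)\to0$ for all $v$. If $\sup_vc_v<\infty$, there are $C$ and $\delta\in(0,\frac12]$, independent of $v$, such that*
$$\mathbb E\varepsilon_n^v\le Cn^{-1/2},\qquad\mathbb E\operatorname{dist}(X_n^v,\Sigma)\le C(n+1)^{-\delta}.$$

*Proof.* We have $U_n^v/n=U_0^v/n+\sum_uP(v,u)N_n^uR$. Therefore
$$\Big|\frac{U_n^v}n-Y_n^vR\Big|\le\frac{c_v}n+r_+\sum_uP(v,u)\Big|N_n^u-\frac1n\sum_{j<n}X_j^u\Big|.\tag{3}$$
Since $|Y_n^vR|\ge r_-$, the quantity $\varepsilon_n^v$ is at most $2/r_-$ times the left side. Both claims about $\varepsilon_n^v$ follow from (1), using dominated convergence in the sum over $u$.

The distance to a convex set is a convex function, and $\Phi(\Delta_m)=\Delta_{m+1}$. Hence
$$\operatorname{dist}(X_n^v,\Delta_{m+1})\le\varepsilon_n^v+C\sum_uP(v,u)\frac1n\sum_{j<n}\operatorname{dist}(X_j^u,\Delta_m).\tag{4}$$
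Start from $\Delta_0=\Delta$. By induction on $m$ and dominated convergence, almost surely $\operatorname{dist}(X_n^v,\Delta_m)\to0$ for all $v$ and $m$. Thus $\operatorname{dist}(X_n^v,\Sigma)\to0$.

For bounded masses, take expectations in (4) and use $n^{-1}\sum_{j<n}(j+1)^{-1/2}\le3(n+1)^{-1/2}$. Induction on $m$ gives a constant $B\ge2$ with
$$\sup_v\mathbb E\operatorname{dist}(X_n^v,\Delta_m)\le B^m(n+1)^{-1/2}\qquad(m,n\ge0).$$
The choice $m=\lfloor\log(n+1)/(4\log B)\rfloor$ proves the last claim. ∎

If $d=1$, then $\Sigma=\{\pi\}$, and Lemma 3 and (3) already prove Theorem A.

### 3.2 Convex functions adapted to $\Phi$

Without balance, $\Phi$ does not commute with averaging. The next lemma lets us use Jensen's inequality nonetheless.

**Lemma 4.** *There is $\kappa>0$ such that, for all $a\in\mathbb R^q$ and $l\ge0$, the function $\psi_a\circ\Phi^l$ is convex on $\Sigma$, where $\psi_a(w)=\exp(\kappa\|w-a\|^2)$.*

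*Proof.* We may assume $l<d$. Let $s(\cdot)$ denote the sum of coordinates. Take $x\in\Sigma$, and take $z\ne0$ in the span of $\Sigma$ with $s(z)=0$. For small $t$,
$$\Phi^l(x+tz)=\Phi^l(x)+\frac t{1+\beta t}z',\qquad\beta=\frac{s(zR^l)}{s(xR^l)},\qquad z'=\frac{(z-\beta x)R^l}{s(xR^l)} .$$
Here $z\neq\beta x$, because $s(z)=0$, $s(x)=1$ and $z\ne0$. Hence $z'\ne0$. By homogeneity in $z$ and compactness, $|\beta|\le C_0\|z'\|$ for some $C_0>0$ independent of $x,z,l$.

Put $g(t)=\|\Phi^l(x+tz)-a\|^2$. Direct differentiation gives $g''(0)=2\|z'\|^2-2\beta g'(0)$. With $\kappa=C_0^2$,
$$g''(0)+\kappa g'(0)^2\ge2\|z'\|^2-\beta^2/\kappa\ge0 .$$
So $(e^{\kappa g})''(0)\ge0$, which proves convexity. ∎

### 3.3 Proof of part (a)

Fix an outcome for which the almost sure conclusions of Lemma 3 hold. By Lemma 1, every subsequential limit of $X_n^v$ equals $x(v,0)$ for some continuous map
$$x:V\times\mathbb R\to\Sigma\qquad\text{with}\qquad x=\Phi(Qx).$$
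We show that every such map is identically $\pi$.

Let $(\Gamma_k)$ be the Markov chain on $V\times\mathbb R$ with transition operator $Q$, started anywhere. Put $W_k=\Phi^k(x(\Gamma_k))$. By Lemma 4 and Jensen's inequality,
$$\psi_a(W_k)=\psi_a\circ\Phi^{k+1}\big(Qx(\Gamma_k)\big)\le\mathbf E[\psi_a(W_{k+1})\mid\Gamma_0,\dots,\Gamma_k].$$
So each $\psi_a(W_k)$ is a bounded submartingale. Letting $a$ run through $0$ and the standard basis vectors, we see that $W_k$ converges almost surely to some $W\in\Sigma$. If $\vartheta$ denotes the shift on paths, then $W=\Phi(W\circ\vartheta)$.

For $\omega^d=1$, $\omega\ne1$, define $F_\omega=\sum_{l=0}^{d-1}\omega^{-l}\Phi^l$ on $\Sigma$. Then $F_\omega\circ\Phi=\omega F_\omega$. Hence $H(v,t)=\mathbf E_{(v,t)}F_\omega(W)$ satisfies $H=\omega QH$. Lemma 2, applied to each coordinate, gives $H=0$. By the Markov property,
$$\mathbf E[F_\omega(W)\mid\Gamma_0,\dots,\Gamma_k]=\omega^kH(\Gamma_k)=0 .$$
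Letting $k\to\infty$ gives $F_\omega(W)=0$ almost surely.

Thus all nontrivial Fourier coefficients of the $d$-periodic sequence $(\Phi^l(W))_l$ vanish. It follows that $\Phi(W)=W$, so $W=\pi$. The submartingale inequality with $a=\pi$ now gives
$$\psi_\pi(x(v,t))\le\mathbf E_{(v,t)}\psi_\pi(W)=1,$$
so $x(v,t)=\pi$.

Hence $X_n^v\to\pi$ for all $v$. Then $Y_n^v\to\pi$, and (3) gives $U_n^v/n\to\lambda\pi$. ∎

### 3.4 Proof of part (b)

Suppose $Ph=\omega h$, where $h\ne0$ is bounded and $\omega$ has order $p>1$ dividing $d$.

**Step 1: an almost cyclic labelling of $V$.** Start $L$ at a vertex where $h\neq0$. The bounded martingale $\omega^{-k}h(L_k)$ has a limit $M$, which is nonzero with positive probability.

Partition $\mathbb C\setminus\{0\}$ into half-open sectors $\Lambda_l=\omega^{-l}\Lambda_0$, $l\in\mathbb Z_p$. Choose them so that, on $\{M\neq0\}$, almost surely $M$ lies on no boundary ray. Set $\phi(u)=l$ if $h(u)\in\Lambda_l$, and $\phi(u)=0$ if $h(u)=0$.

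Call a step from $v$ to $u$ *good* if $\phi(u)=\phi(v)-1$, and *bad* otherwise. On $\{M\ne0\}$, almost surely all but finitely many steps are good.

Let $b(v)$ be the probability that the walk from $v$ ever takes a bad step. For some $k_0$, the event that all steps after time $k_0$ are good has positive probability. On this event $b(L_k)\to0$, by Lévy's zero–one law. After adding a constant to $\phi$, we therefore have
$$\inf\{b(v):\phi(v)=0\}=0.\tag{5}$$
Note also that $b(v)=\sum_uP(v,u)[\mathbf 1_{\rm bad}+\mathbf 1_{\rm good}\,b(u)]$. In particular $Pb\le b$.

**Step 2: the initial configuration.** For $l\in\mathbb Z_p$ let $G_l$ be the union of the classes $E_j$ with $j\equiv l\pmod p$. Choose any $\mu_v$ carried by $G_{\phi(v)}$, and put $e_n(v)=\mathbb EX_n^v(G_{\phi(v)}^c)$.

If the step from $v$ to $u$ is good, a colour of $G_{\phi(u)}$ drawn at $u$ adds only colours of $G_{\phi(v)}$ at $v$. Hence $e_0=0$ and
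$$e_n(v)\le\frac{r_+}{r_-}\sum_uP(v,u)\frac1n\sum_{j<n}\big[\mathbf 1_{\rm bad}+\mathbf 1_{\rm good}\,e_j(u)\big].$$
By induction,
$$e_n(v)\le(r_+/r_-)^n\,b(v).\tag{6}$$

**Step 3: test functions.** Let $\Sigma_l=\{y\in\Sigma:y(G_l)=1\}$, so that $\Phi(\Sigma_l)=\Sigma_{l+1}$. Take $a=t\mathbf 1_{G_0}$. For $w\in\Sigma_0$,
$$\|w-a\|^2-\|\pi-a\|^2=\|w\|^2-\|\pi\|^2-2t(1-\pi(G_0)).$$
So we can fix $t$ large enough that $\theta:=\max_{\Sigma_0}\psi_a<\psi_a(\pi)$.

The functions $\psi_a\circ\Phi^k$ on $\Sigma$ are convex. Only finitely many of them are distinct, so they have a common Lipschitz constant $C_1$. Extend them to convex Lipschitz functions on $\Delta$ by
$$\varphi_k(x)=\min_{y\in\Sigma}\big\{\psi_a(\Phi^k(y))+C_1|x-y|\big\}.$$
On $\Sigma$ we have $\varphi_k\circ\Phi=\varphi_{k+1}$ and $\operatorname{dist}(y,\Sigma_l)\le2y(G_l^c)$. Also $\varphi_k\le\theta$ on $\Sigma_{-k}$. Comparing $x\in\Delta$ with a nearest point of $\Sigma$ gives
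$$\varphi_k(\Phi(x))\le\varphi_{k+1}(x)+C\operatorname{dist}(x,\Sigma),\tag{7}$$
$$\varphi_k(x)\le\theta+C\operatorname{dist}(x,\Sigma)+Cx(G_{-k}^c).\tag{8}$$

**Step 4: iteration.** Put $\Psi_k(v,n)=\mathbb E\varphi_k(X_n^v)$. Apply (7) at $x=Y_n^v$, and use Lemma 3 and the convexity of $\varphi_{k+1}$ and $\operatorname{dist}(\cdot,\Sigma)$. For $n\ge1$ this gives
$$\Psi_k(v,n)\le\sum_uP(v,u)\frac1n\sum_{j<n}\Psi_{k+1}(u,j)+Cn^{-\delta}.$$
Iterate along $(L_k,J_k)$ up to time $K=K_{n,m}$. Since
$$\mathbf E\sum_{k<K}J_k^{-\delta}=n^{-\delta}+\sum_{j=m}^{n-1}\frac{j^{-\delta}}{j+1}\le Cm^{-\delta},$$
we obtain $\Psi_0(v,n)\le\mathbf E\Psi_K(L_K,J_K)+Cm^{-\delta}$.

Suppose $\phi(v)=0$. Then $\phi(L_K)=-K$ outside an event of probability at most $b(v)$. Also $\mathbf Eb(L_K)\le b(v)$, and $J_K$ is uniform on $\{0,\dots,m-1\}$. The $\varphi_k$ are uniformly bounded, so (8), (6) and Lemma 3 give
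$$\Psi_0(v,n)\le\theta+Cm^{-\delta}+C(r_+/r_-)^m\,b(v)\qquad(n\ge m).$$
Here $C$ is independent of $v,m,n$. Choose $m$ large, and then choose $v$ by (5). This gives $\limsup_n\mathbb E\varphi_0(X_n^v)<\varphi_0(\pi)$, so $X_n^v$ does not converge to $\pi$ in probability. ∎

## 4. Balanced urns: exact formulas and Theorem C

From now on $R$ is a Markov kernel. For bounded $f$, the dynamics can be written as
$$X_n^vf=\frac{c_v}{c_v+n}\mu_vf+\frac1{c_v+n}\sum_uP(v,u)\sum_{j<n}\big[X_j^uRf+\xi_j^u(Rf)\big].\tag{9}$$

Kill the chain $(L_k,J_k)$ at the state $(u,j)$ with probability $c_u/(c_u+j)$, and let $\zeta\le n$ be the index at which it is killed. We keep $(L_k,J_k)$ as notation for the unkilled path. Induction on $n$ in (9) gives
$$X_n^vf=\mathbf E\big[\mu_{L_\zeta}R^\zeta f\big]+\sum_{j<n}\sum_u\xi_j^u(f_{u,j}),\tag{10}$$
where the deterministic functions $f_{u,j}$, which depend also on $v$ and $n$, are
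$$f_{u,j}=\sum_{k\ge1}\mathbf P(L_k=u,\ J_k=j,\ \zeta\ge k)\,R^kf .$$

Now fix $1\le m\le n$. In (9), the terms with $j<m$ add up to $mN_m^uRf$. Conditioning on $\mathcal F_m$ and iterating only until time $K=K_{n,m}$ gives
$$\mathbb E[X_n^vf\mid\mathcal F_m]=\mathbf E\big[\mu_{L_\zeta}R^\zeta f;\ \zeta<K\big]+\mathbf E\big[N_m^{L_K}R^Kf;\ \zeta\ge K\big].\tag{11}$$

Given $\mathcal F_j$, the variables $\xi_j^u(f_{u,j})$, $u\in V$, are independent and centred. Apply Hoeffding's lemma to each of them, and then Chernoff's bound. For real $f$ and $0\le m\le n$, (10) yields
$$\mathbb P\big(|X_n^vf-\mathbb E[X_n^vf\mid\mathcal F_m]|>t\big)\le2e^{-t^2/(2\sigma_m^2)},\qquad\sigma_m^2=\sum_{j=m}^{n-1}\sum_u\|f_{u,j}\|_\infty^2.\tag{12}$$
If $\|f\|_\infty\le1$, then
$$\|f_{u,j}\|_\infty\le a_{u,j}:=\sum_kP^k(v,u)\mathbf P(J_k=j),\qquad\sum_ua_{u,j}=\frac1{j+1}.\tag{13}$$
In particular, all the sums above converge absolutely, and $\sigma_m^2\le1/m$ for $m\ge1$.

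**Proof of Theorem C.** By independence of the indicators $I_i$, for $j<n$,
$$w_j:=\sum_k\rho^k\,\mathbf P(J_k=j)=\frac\rho{j+1}\prod_{i=j+1}^{n-1}\Big(1-\frac{1-\rho}{i+1}\Big)\le C(j+1)^{-\rho}n^{\rho-1}.$$
Since $\sum_u\|f_{u,j}\|_\infty\le w_j$, we get $\sigma_0^2\le\sum_jw_j^2\le Cs_n^2$. By (10),
$$|\mathbb EX_n^vf|\le\mathbf E\rho^\zeta\le\frac c{c+n}+\sum_{j<n}\frac c{c+j}w_j\le Cn^{\rho-1}\le Cs_n .$$
Now apply (12) with $m=0$. ∎

## 5. Proof of Theorem B

We use the following standard facts [MT, §5.4, and Theorem 13.3.3 applied to $R^d$]. There are disjoint sets $E_l$, $l\in\mathbb Z_d$, with $\pi(E_l)=1/d$ and $R(x,E_{l+1})=1$ for $x\in E_l$. The measures $\pi_l=\pi(\cdot\mid E_l)$ satisfy $\pi_lR=\pi_{l+1}$. For $x\in E_l$, we have $R^{dk}(x,\cdot)\to\pi_l$ in total variation.

Each of conditions 1–3 implies $\alpha(T)\to0$.

### Step 1: the periodic part

Let $l(x)$ be the index of the class containing $x$. The chain enters $\bigcup_lE_l$ almost surely. So for $\omega^d=1$ we may define
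$$\chi_\omega(x)=\mathrm E_x\lim_k\omega^{l(\Xi_k)-k}.$$
Then $R\chi_\omega=\omega\chi_\omega$, and $\chi_\omega=\omega^l$ on $E_l$.

Let $\omega\ne1$ and $y_n(v)=X_n^v\chi_\omega$. By (9) and (1), almost surely $y_n(v)-\omega(\mathcal Ay)_n(v)\to0$ for all $v$. Every limit trajectory given by Lemma 1 therefore satisfies $y=\omega Qy$, and it vanishes by Lemma 2. Hence $X_n^v\chi_\omega\to0$ almost surely.

Expand $l\mapsto\pi_lf$ in a finite Fourier series. This writes any bounded $f$ as $\pi f$, plus a linear combination of the $\chi_\omega$ with $\omega\ne1$, plus a function annihilated by every $\pi_l$. It therefore remains to prove $X_n^vf\to0$ when
$$f\text{ is real},\qquad\|f\|_\infty\le1,\qquad\pi_lf=0\ \text{ for all }l .$$
For such $f$ we have $R^kf\to0$ $\pi$-almost everywhere.

### Step 2: estimates for the colour chain

For every measurable set $B$ and all $k\ge2T$, the strong Markov property gives
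$$|R^kf(x)|\le\mathrm P_x(\tau_B>T)+\sup_{j\ge T}\sup_{y\in B}|R^jf(y)|.$$
By Egorov's theorem, $R^kf\to0$ uniformly on some $B$ with $\pi(B)>0$. Since $A$ is regular, the inequality shows that $R^kf\to0$ uniformly on $A$. Applying it again with $B=A$ gives
$$|R^kf|\le g_T+\eta(T)\quad(k\ge2T),\qquad\text{where }\eta(T)\to0.\tag{14}$$

Next, $R^kg_T(x)$ is the probability that the chain from $x$ avoids $A$ at times $k+1,\dots,k+T$. On that event, either $\tau_A>T$, or a visit to $A$ at one of the times $1,\dots,k$ is followed by a return time exceeding $T$. Since $\sup_{y\in A}\mathrm E_y\tau_A<\infty$,
$$R^kg_T\le g_T+Ck/T.\tag{15}$$
Together with (10) and the bound $\zeta\le n$, this gives
$$\sup_u\mathbb EN_m^ug_T\le\alpha(T)+Cm/T.\tag{16}$$

Finally, fix $v$. For each fixed $k$, we have $J_k\to\infty$ in probability as $n\to\infty$, while the law of $(c_{L_0},\dots,c_{L_k})$ does not depend on $n$. Hence $\zeta\to\infty$ in probability. By (14), $\sup_u|\mu_uR^kf|\to0$. Therefore
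$$\mathbf E\big|\mu_{L_\zeta}R^\zeta f\big|\to0\qquad(n\to\infty).\tag{17}$$

### Step 3: reduction to the early draws

It suffices to prove $X_n^vf\to0$ along the grid $\{\lfloor e^{\sqrt s}\rfloor:s\in\mathbb N\}$. This is because ratios of consecutive grid points tend to $1$ and the increments of $X_n^vf$ are $O(1/n)$.

Put $T_i=2^i$ and $m_i=i^4$. Let *block $i$* consist of the grid points $n$ with $4T_i\le\log n<8T_i$. It has $O(4^i)$ points. For $n$ in block $i$ write $T=T_i$, $m=m_i$ and $K=K_{n,m}$. By (2) and Chebyshev's inequality,
$$\mathbf P(K\notin[2T,10T])\le C/T,\qquad\max_k\mathbf P(K=k)\le CT^{-1/2}.\tag{18}$$

For every $t>0$ we have $\sum_i4^ie^{-t^2i^4/2}<\infty$. So (12) and the Borel–Cantelli lemma show that $X_n^vf-\mathbb E[X_n^vf\mid\mathcal F_m]\to0$ almost surely along the grid. Combining this with (11), (14), (17) and (18), we get, almost surely along the grid,
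$$|X_n^vf|\le o(1)+\mathbf E\big[N_m^{L_K}g_T;\ K\le10T\big].\tag{19}$$
The last term involves only the first $O((\log\log n)^4)$ draws of each urn.

### Step 4: the three cases

**Condition 1.** The last term of (19) is at most
$$S_i:=\max\Big\{\alpha(T_i),\ \max_uN_{m_i}^ug_{T_i}\Big\}.$$
By (16) and finiteness of $V$, $\mathbb ES_i\to0$. It remains to show that $S_i$ converges almost surely.

Write $m=m_i$, $m'=m_{i+1}$ and $g=g_{T_i}$. For $m\le j<m'$, (11) and (15) give
$$\mathbb E[X_j^ug\mid\mathcal F_m]\le S_i+Cm'/T_i .$$
With all sums over $m\le j<m'$, we have
$$m'N_{m'}^ug=mN_m^ug+\sum_j\mathbb E[X_j^ug\mid\mathcal F_m]+\sum_j\big(X_j^ug-\mathbb E[X_j^ug\mid\mathcal F_m]\big)+\sum_j\xi_j^u(g).$$
By (12) and orthogonality of martingale differences, the last two sums have $L^1$ norm at most $Cm'm^{-1/2}$. Since $g_{T_{i+1}}\le g$ and $\alpha$ is nonincreasing,
$$\mathbb E(S_{i+1}-S_i)^+\le Ci^42^{-i}+C|V|\,i^{-2}.$$
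Thus the upward increments of the nonnegative sequence $S_i$ are almost surely summable. So $S_i$ converges almost surely, and its limit is $0$ by Fatou's lemma.

**Condition 2.** Put $p_k^*=\sup_{l\ge k}\sup_uP^l(v,u)$, so that $p_k^*=o(1/\log k)$. A visit of $J$ to a level $j<m$ occurs at a step $k\ge K$, and $I_j$ is independent of $K$. Hence $a_{u,j}\le\mathbf Ep_K^*/(j+1)$ for $j<m$.

By (13) and (18), uniformly over block $i$,
$$\sigma_0^2\le\frac1m+C\,\mathbf Ep_K^*\le i^{-4}+Cp_{2T}^*+\frac CT=o(1/i).$$
So the bounds (12) with $m=0$ are summable over the grid for each $t>0$. Thus $X_n^vf-\mathbb EX_n^vf\to0$ almost surely along the grid. Also $\mathbb EX_n^vf\to0$, by (10) and (17).

**Condition 3.** By (18) and the independence of $K$ and $L$, the last term of (19) is at most
$$D_i:=CT_i^{-1/2}\sum_{k\le10T_i}\sum_uP^k(v,u)\,N_{m_i}^ug_{T_i},$$
simultaneously for all $n$ in block $i$. By (16),
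$$\mathbb ED_i\le CT_i^{1/2}\big(\alpha(T_i)+m_i/T_i\big),$$
which is summable in $i$. Hence $D_i\to0$ almost surely.

### Step 5: necessity of (L$_d$)

Suppose $Ph=\omega h$, with $\omega^d=1$, $\omega\ne1$ and $h\neq0$ bounded. Multiply $h$ by a constant so that $|h|\le1$ and $h(v_0)>0$ for some $v_0$.

Pick $x\in A\cap\bigcup_lE_l$. The measures $R^j(x,\cdot)$, $0\le j<d$, are carried by distinct cyclic classes. Let $\nu_l$ be the one carried by $E_l$. By (15) and regularity, $\nu_lg_T\le C/T$. So the initial compositions
$$\mu_v=\frac1d\sum_l\big(1+\operatorname{Re}(\omega^lh(v))\big)\nu_l$$
satisfy condition 3.

They also satisfy $\sum_uP(v,u)\mu_u(E_{l-1})=\mu_v(E_l)$. Induction in (9) then gives $\mathbb EX_n^v(E_l)=\mu_v(E_l)$ for all $n$. In particular, $\mathbb EX_n^{v_0}(E_0)=(1+h(v_0))/d>\pi(E_0)$ for all $n$. ∎

## 6. Three counterexamples

All initial masses in this section equal $1$. At each step before time $K$, being killed is then exactly as likely as jumping to any given lower level. Hence
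$$\mathbf P(\zeta\ge K_{n,m})=\frac m{m+1}.\tag{20}$$

**Example 1: some uniformity in the initial colours is needed.** Let $V=E=\{0,1,\dots\}$, $P(v,v+1)=1$ and $R(x,\cdot)=\delta_{(x-1)^+}$. This kernel is aperiodic and positive Harris recurrent, with $\pi=\delta_0$. If $\mu_v=\delta_{v+1}$, then $X_n^v=\delta_{v+1}$ for all $n$.

This example satisfies the hypotheses of the measure-valued result [BD, Theorem 4.2], which asserts convergence in probability to $\pi$. That statement therefore needs an additional assumption on the initial colours.

**Example 2: $\alpha(T)\to0$ does not suffice on every network.** Keep $V$, $E$ and $R$, but let
$$P(v,v+1)=1-P(v,v)=((v+1)!)^{-2}.$$
Put $t_v=v!\,(v+1)!$ and $n_v=\lceil e^{t_v}\rceil$. Give all urns the same initial law $\mu$, chosen so that $\sum_v\mu((2t_v,\infty))=\infty$. Then $\alpha(T)\to0$.

The walk from $0$ reaches $v$ in mean time $o(t_v)$, and its geometric holding time there has mean $(v+1)t_v$. So, for $K=K_{n_v,1}$,
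$$\mathbf P(L_K=v,\ K\le2t_v)\to1 .$$
By the second Borel–Cantelli lemma, almost surely $Z_1^v>2t_v$ for infinitely many $v$. With $f=\mathbf 1_{\{x>0\}}$, (11) and (20) give
$$\limsup_v\mathbb E[X_{n_v}^0f\mid\mathcal F_1]\ge\tfrac12\quad\text{a.s.}$$
By conditional dominated convergence, $X_n^0f$ does not converge almost surely to $\pi f=0$.

**Example 3: weak ergodicity does not give a strong law, even for one urn.** Let $E$ consist of a point $o$ and all finite words over a four-letter alphabet. Write $|x|$ for the length of a word. The kernel $R$ fixes $o$ and appends a uniform letter to each word. The urn starts from the empty word.

Consider all pairs $(\ell,S)$, where $\ell\ge1$ and $S$ is a set of at most $3^\ell$ words of length $\ell$. Assign to each pair an integer $T=T(\ell,S)\ge4^\ell$, so that the intervals $[T,3T]$ are disjoint. Let $B$ be the set of words whose length lies in the interval of some pair $(\ell,S)$ and whose prefix of length $\ell$ belongs to $S$.

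If $|x|+k$ lies in the interval of $(\ell,S)$, then $R^k(x,B)\le4^{|x|}(3/4)^\ell$. If it lies in no interval, then $R^k(x,B)=0$. There are finitely many pairs for each $\ell$, so $R^k(x,B)\to0$ for every word $x$.

Put $w(o)=0$, $w=1$ on $B$, and $w(x)=1/(1+|x|)$ for all other words. Give distinct points $x,y$ the distance $w(x)+w(y)$. Then $E$ is Polish, $\mathbf 1_B$ is continuous, and $R^k(x,\cdot)\to\delta_o$ weakly for every $x$.

Now let $m=3^\ell$. Let $S_\ell$ be the set of length-$\ell$ prefixes of those words among $Z_1,\dots,Z_m$ that have length at least $\ell$. Put $T=T(\ell,S_\ell)$ and $n_\ell=\lceil e^{2T}\rceil$. These are $\mathcal F_m$-measurable.

By (2), $\mathbf P(T\le K_{n_\ell,m}\le3T-m)\to1$, uniformly in $S_\ell$. Each of $Z_1,\dots,Z_m$ has length at most $m$. So (11) and (20) give
$$\mathbb E[X_{n_\ell}(B)\mid\mathcal F_m]\ge(1-o(1))\,N_m(\{x:|x|\ge\ell\}).$$

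By (10), $|Z_{j+1}|$ has the law of $\zeta$ for $n=j$. By (2) and (20), for each $\varepsilon>0$ this exceeds $(1-\varepsilon)\log j$ with probability tending to one. Since $\log3>1$, it follows that $\mathbb EN_m(\{x:|x|\ge\ell\})\to1$.

Hence $\mathbb EX_{n_\ell}(B)\to1$, so $\limsup_nX_n(B)=1$ almost surely. As $\delta_o(B)=0$, almost surely $X_n$ does not converge weakly to $\delta_o$.

## References

- **[AD]** M. André and J.-J. Duchamps, *Sharp $L\log L$ condition for supercritical Galton–Watson processes with countable types*, arXiv:2503.05575.
- **[AG]** G. Aletti and A. Ghiglietti, *Interacting generalized Friedman's urn systems*, Stochastic Process. Appl. 127 (2017).
- **[AK]** K. B. Athreya and S. Karlin, *Embedding of urn schemes into continuous time Markov branching processes and related limit theorems*, Ann. Math. Statist. 39 (1968).
- **[BD]** A. Bandyopadhyay and D. Das, *Interacting urn schemes on infinite graphs: a representation approach*, arXiv preprint, November 2026.
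- **[Be]** M. Benaïm, *Dynamics of stochastic approximation algorithms*, Séminaire de Probabilités XXXIII (1999).
- **[BJT]** A. Bandyopadhyay, S. Janson and D. Thacker, *Strong convergence of infinite color balanced urns under uniform ergodicity*, J. Appl. Probab. 57 (2020); arXiv:1904.06144.
- **[BT]** A. Bandyopadhyay and D. Thacker, *A new approach to Pólya urn schemes and its infinite color generalization*, Ann. Appl. Probab. 32 (2022).
- **[F]** D. A. Freedman, *Bernard Friedman's urn*, Ann. Math. Statist. 36 (1965).
- **[JMV]** S. Janson, C. Mailler and D. Villemonais, *Fluctuations of balanced urns with infinitely many colours*, arXiv:2111.13571.
- **[KS]** G. Kaur and N. Sahasrabudhe, *Interacting urns on a finite directed graph*, J. Appl. Probab. 60 (2023); arXiv:1905.10738.
- **[MM]** C. Mailler and J.-F. Marckert, *Measure-valued Pólya urn processes*, Electron. J. Probab. 22 (2017).
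- **[Mo]** S.-T. C. Moy, *Extensions of a limit theorem of Everett, Ulam and Harris on multitype branching processes to a branching process with countably many types*, Ann. Math. Statist. 38 (1967).
- **[MT]** S. Meyn and R. L. Tweedie, *Markov Chains and Stochastic Stability*, 2nd ed., Cambridge University Press, 2009.
- **[MV]** C. Mailler and D. Villemonais, *Stochastic approximation on non-compact measure spaces and application to measure-valued Pólya processes*, Ann. Appl. Probab. 30 (2020); arXiv:1809.01461.
- **[Q]** S. Qin, *Homogenization of weakly reinforced Pólya urns on countable networks*, arXiv:2610.11780.
- **[W]** W. Woess, *Random Walks on Infinite Graphs and Groups*, Cambridge University Press, 2000.
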